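\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\kk}{\overline{\mathbb F}_\ell}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Gal}{\operatorname{Gal}}
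\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Conf}{\operatorname{Conf}}

\title{Tame inertia and formality of symmetric monoidal functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an integral form of the theorem of Cirici and Horel that purity implies formality, with no Tate hypothesis on the cohomology. On the products of finitely many $\alpha$-pure varieties over a finitely generated field, the functor of singular chains with $\Zl$-coefficients is formal up to degree $\ell-2$, as a lax symmetric monoidal functor, for almost all primes $\ell$. Dually, for almost all $\ell$, the cochain algebra of an $\alpha$-pure complex variety has a minimal model over $\Z_{(\ell)}$ with $m_3=\dots=m_\ell=0$. This last bound is optimal at every prime: for one fixed smooth projective surface, and for the configuration spaces of at least four points in the plane, $m_3,\dots,m_{\ell+1}$ cannot all vanish modulo any prime $\ell$.
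\end{abstract}

\maketitle

\section{Introduction}

Many formality theorems come from the observation that a higher operation must vanish if it relates classes of different weights. This idea motivated the formality of compact K\"ahler manifolds \cite{DGMS}, was applied to the functor of chains in \cite{GNPR}, and was given its general rational form by Cirici and Horel. Let $\alpha$ be a positive rational number. A complex variety $X$ is \emph{$\alpha$-pure} if $H^n(X,\Q)$ is pure of weight $\alpha n$ for all $n$. For instance, smooth projective varieties are $1$-pure and complements of hyperplane arrangements are $2$-pure. By \cite[Theorem 7.3]{CH20}, the functor $S_*(-,\Q)$ of singular chains is formal, as a lax symmetric monoidal functor, on $\alpha$-pure varieties.

With other coefficients, some primes must be excluded: for each $\ell$ there are pure varieties with non-trivial Massey products modulo $\ell$ \cite{Ek,Ma}. The known positive results use one Frobenius element. Cirici and Horel \cite{CH22} prove formality over $\Fl$ in a range of degrees that can grow linearly with $\ell$, provided that the Frobenius eigenvalues are powers of the cardinality $q$ of the residue field. Drummond-Cole and Horel \cite{DCH} obtain $A_\infty$-statements over $\Zl$ under a hypothesis of the same kind, and the recent tame formality theorems of \cite{CH26} require the eigenvalues modulo $\ell$ to be powers of $\sqrt q$ up to sign. Such \emph{Tate hypotheses} exclude most pure varieties. Without them, one can spread out rational formality up to a given arity, but the set of excluded primes then depends on the arity (see \cite{Em24,Em26}). For simply connected varieties only finitely many arities matter, and one gets formality modulo almost all primes \cite{El}.

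In this paper we remove the Tate hypothesis and determine the range in which formality holds. We say that a variety has \emph{level $\beta$} if its Hodge filtration satisfies $F^pH^n=0$ whenever $p>\beta n$. Every $\alpha$-pure variety has level $\min(\alpha,1)$ by \cite[8.2.4]{De74}, and it has level $\alpha/2$ if its cohomology is of Tate type.

Our main result is Theorem \ref{main}. Let $X_1,\dots,X_r$ be $\alpha$-pure varieties of level $\beta$ over a finitely generated field $K\subset\C$, and let $\Cc$ be the category of their finite products, with all $K$-morphisms. We show that, for all but finitely many $\ell$, the lax symmetric monoidal $\infty$-functor
\[S_*(-,\Zl):\Cc\longrightarrow \mathbf D(\Zl)\]
is formal up to degree $N$ whenever $\beta N<\ell-1$. In particular it is formal up to degree $\ell-2$. This is the range obtained in \cite{CH22} for Tate varieties in the most favourable case. The theorem of \cite{CH22} allows infinitely many varieties and an explicit prime, so it is not contained in ours. Formality always fails in degree $\ell$ if some $X_i$ has non-zero first Betti number (Proposition \ref{notell}). We do not know what happens in the single remaining degree $\ell-1$.

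For cochain algebras we obtain the exact answer. In Theorem \ref{cochains} we show that for every $\alpha$-pure complex variety $X$ there is an integer $D$ such that, for all $n$, the algebra
\[C^*\big(X,\Z[1/(D\,(n-1)!)]\big)\]
has a minimal model with $m_3=\dots=m_n=0$. Thus, apart from a fixed finite set, rational formality needs in arity $j$ only the primes that divide $j!$. Modulo a prime $\ell\nmid D$, the operations $m_3,\dots,m_\ell$ can all be removed.

The natural hope is that a pure variety is formal modulo all large primes, as in the simply connected case. Theorem \ref{counter} disproves this, and shows that $m_\ell$ cannot be replaced by $m_{\ell+1}$ for any $\ell$. The examples are a smooth projective surface constructed by Dimca, Papadima and Suciu \cite{DPS}, and the spaces $\Conf_n(\C)$ for $n\geq4$. The non-formality of $\Conf_n(\C)$ over $\F_2$ is due to Salvatore \cite{Sa20}, who left the odd primes as an open problem (see also \cite{Sa19}).

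The paper is organized as follows. Section \ref{Scrit} is algebraic. It extends the formality criteria based on one automorphism \cite{Su,CH22,DCH,Em24} to a group of automorphisms. In Section \ref{Stame} we recall tame inertia weights and compute their average by a determinant argument of Faltings. In Section \ref{Ssep} we combine this with the algebraic envelopes of Serre and Hui to prove that the Galois action modulo $\ell$ separates weights in the required range. The main theorem is proved in Section \ref{Smain}, and Section \ref{Sco} treats cochain algebras and the counterexamples.

\subsection*{Notations}
A variety is a reduced separated scheme of finite type over a field. For a variety $X$ over $K\subset\C$, chains and cochains are those of $X(\C)$. By Artin's comparison theorem, the group $\Gal_K=\Gal(\overline K/K)$ acts on the homology of $X$ with coefficients in $\Zl$, $\Ql$ or $\Fl$. We write $\mathbf D(\Lambda)$ for the derived $\infty$-category of a ring $\Lambda$, graded homologically. A quantity is \emph{bounded} if it is bounded independently of $\ell$.

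\section{Formality criteria}\label{Scrit}

We use the notion of partial formality of \cite{CH22}.

\begin{defi}
Let $F:\Cc\to\mathbf D(\Lambda)$ be a lax symmetric monoidal $\infty$-functor whose values are connective and have free homology. It is \emph{$N$-formal} if $\tau_{\leq N}F$ and $\tau_{\leq N}(H\circ F)$ are equivalent as lax symmetric monoidal $\infty$-functors.
\end{defi}

Such functors are the algebras over the colored operad underlying $\Cc$, so we state our criterion for operads. Its hypothesis will be checked with the following lemma.

\begin{lemm}\label{ann}
Let $\Pi$ be a group and $W$ a $\Zl[\Pi]$-module that is free of finite rank over $\Zl$. If $W/\ell W$ has no trivial composition factor, then some $e\in\Zl[\Pi]$ of augmentation $1$ annihilates $W$.
\end{lemm}

\begin{proof}
Let $R$ and $I$ be the images in $\operatorname{End}(W)$ of the group ring and of its augmentation ideal. If $I\neq R$, the trivial module $\Fl$ is a quotient of $R/\ell R$. Now $R$ is a submodule of some $W^d$, and $R\cap\ell^aW^d\subset\ell R$ for $a$ large. So $\Fl$ is a composition factor of $W/\ell^aW$, hence of $W/\ell W$, which is excluded. Therefore some $u$ in the augmentation ideal acts as the identity, and we take $e=1-u$.
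\end{proof}

\begin{prop}\label{criterion}
Let $P$ be a colored operad in sets and $B$ a $P$-algebra in $\mathbf D(\Zl)$, whose homology $H$ is, in each color, free of finite rank and concentrated in degrees $[0,N]$. Let a group $\Pi$ act on $H$, each element being induced by an automorphism of $B$. Assume that some $e\in\Zl[\Pi]$ of augmentation $1$ annihilates
\[\Hom\big((H(y_1)\otimes\dots\otimes H(y_r))_n,\;H_m(y)\big)\]
for all colors $y_1,\dots,y_r,y$ and all $n<m$. Then $B\simeq H$ as $P$-algebras.
\end{prop}

\begin{proof}
Choose a free simplicial resolution $Q\to P$ with the same colors, for instance the cotriple resolution for the forgetful functor to non-symmetric collections. Its $j$-skeleton $Q_j$ is obtained from $Q_{j-1}$ by freely attaching cells $\partial\Delta^j\to\Delta^j$ of operations. For a cell $z$ with inputs $y_1,\dots,y_r$ and output $y$, put $M_z=\Map(H(y_1)\otimes\dots\otimes H(y_r),H(y))$. This is an infinite loop space and, since $H$ is free,
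\[\pi_jM_z=\prod_n\Hom\big((H(y_1)\otimes\dots\otimes H(y_r))_n,\;H_{n+j}(y)\big).\]

Let $\Mm_j$ be the space of $Q_j$-algebra structures on the family of complexes $H(y)$. Simplicial operads model $\infty$-operads \cite{CM,CHH}. Hence $\Mm=\lim\Mm_j$ is the space of $P$-algebra structures, and $\Mm_j\to\Mm_{j-1}$ is a pullback of
\begin{equation}\label{cells}
\prod_z\Map(\Delta^j,M_z)\longrightarrow\prod_z\Map(\partial\Delta^j,M_z),
\end{equation}
where $z$ runs over the $j$-cells. The automorphism group $\mathbb G$ of the graded $P$-algebra $H$ acts on all these spaces, and the formal structure $\phi_0\in\Mm$ is a homotopy fixed point. Choosing equivalences $B(y)\simeq H(y)$ that induce the identity in homology, we get a second point $\phi\in\Mm$. An endomorphism of $H(y)$ in $\mathbf D(\Zl)$ is determined up to homotopy by its effect on homology. So $\Pi$ fixes the component of $\phi$ in each $\Mm_j$.

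We show by induction that $\phi$ and $\phi_0$ lie in the same component of $\Mm_j$. For $j=0$ this holds because they induce the same operations on homology. Let $j\geq1$. The map \eqref{cells} is a $\mathbb G$-equivariant infinite loop map, so it is the fibre of a map to a delooping $Y$ of its fibre $\prod_z\Omega^jM_z$. We obtain an equivariant fibre sequence $\Mm_j\to\Mm_{j-1}\to Y$. Its exact sequence identifies the set of components of $\Mm_j$ lying over the component of $\phi_0$ with the cokernel of
\[\delta:\pi_1(\Mm_{j-1},\phi_0)\longrightarrow\pi_1Y=\prod_z\pi_jM_z.\]
This identification is $\mathbb G$-equivariant and sends $\phi_0$ to $0$.

The image of $\delta$ is a $\mathbb G$-stable subgroup. For $t\in\Zl^\times$, the group $\mathbb G$ contains the automorphism acting by $t^n$ in degree $n$, and this acts on $\pi_1Y$ by $t^j$. The $j$-th powers of units generate $\Zl$ additively, so the image of $\delta$ is a $\Zl$-submodule. Its cokernel is therefore a $\Zl[\Pi]$-module annihilated by $e$. The class $o$ of $\phi$ in this module is $\Pi$-invariant, so $o=eo=0$. This completes the induction.

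Finally, $\Omega^jM_z$ is contractible for $j>N$, so $\Mm\to\Mm_N$ is an inclusion of components. Hence $\phi\simeq\phi_0$ in $\Mm$.
\end{proof}

For associative algebras we measure partial formality by arity. No unit conditions are imposed on $A_\infty$-structures.

\begin{defi}
A dg-algebra $B$ with free cohomology $H$ is \emph{$A_n$-formal} if there is an $A_\infty$-structure $(m_j)_{j\geq2}$ on $H$ with $m_3=\dots=m_n=0$, together with an $A_\infty$-quasi-isomorphism $H\to B$ inducing the identity.
\end{defi}

This is gauge $(n-2)$-formality in the terminology of \cite{Em24}. Recall that if $m_j=0$ for $3\leq j<n$, then $m_n$ is a Hochschild cocycle of $(H,m_2)$. If its class $[m_n]$ is zero, then $m_n$ can be removed by an $A_\infty$-isomorphism with components the identity and one map of arity $n-1$. The next lemma is the leading term of the invariance of Kaledin's class \cite{Ka,Em24}.

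\begin{lemm}\label{kaledin}
Let $(H,m)$ be a minimal $A_\infty$-algebra with $m_j=0$ for $3\leq j<n$, and let $\sigma$ be the linear part of an $A_\infty$-automorphism. Then $(n-2)(\sigma[m_n]-[m_n])=0$.
\end{lemm}

\begin{proof}
Let $b=\sum b_j$ and $b'=\sum b'_j$ be the coderivations of the reduced tensor coalgebra that encode $\sigma\cdot m$ and $m$. By hypothesis $fbf^{-1}=b'$ for a coalgebra automorphism $f$ whose linear part is the identity. Let $E$ be the coderivation that multiplies a word by its length. Then $\kappa(b):=[b,E]-b=\sum(j-2)b_j$. Moreover $fEf^{-1}=E+\xi$, where $\xi$ is a coderivation with no linear part. Hence $f\kappa(b)f^{-1}=\kappa(b')+[b',\xi]$. In arity $n$ this reads $(n-2)b_n=(n-2)b'_n+[b_2,\xi_{n-1}]$.
\end{proof}

\section{Tame inertia weights}\label{Stame}

Let $Z$ be a smooth projective variety, not necessarily connected, over a number field $k$. Let $V_w$ be the semisimplification of the $\Gal_k$-module $H_w(Z,\Fl)$, and put $V=\bigoplus_wV_w$. We take $\ell>2\dim Z+1$ so large that it is unramified in $k$, that $Z$ has good reduction above $\ell$, and that $H_*(Z,\Zl)$ is torsion-free. By \cite[Proposition 6.3.2]{Ber}, after a finite extension of $k$ independent of $\ell$, the inertia groups at all finite places not above $\ell$ act unipotently on $H_*(Z,\Ql)$. We assume this from now on.

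Let $v$ be a place above $\ell$, of residue degree $f_v$, with inertia group $I_v$. Let $U$ be a continuous finite-dimensional representation of $\Gal_k$ over $\kk$. For $f$ sufficiently divisible, the composition factors of $U|_{I_v}$ are characters
\[\theta_f^{\,a_0+a_1\ell+\dots+a_{f-1}\ell^{f-1}},\qquad 0\leq a_i\leq\ell-1,\ \text{not all equal to }\ell-1,\]
where $\theta_f:I_v\to\F_{\ell^f}^\times$ is a fundamental character \cite[\S1.7]{Se72}. We call the $a_i$ the \emph{digits} of $U$ at $v$. Replacing $f$ by a multiple repeats them periodically. We shall often use the following elementary fact about integers $d_i$:
\begin{equation}\label{digits}
\text{if $|d_i|\leq\ell-2$ and $\textstyle\sum_{i<f}d_i\ell^i\equiv0 \bmod(\ell^f-1)$, then all $d_i$ are zero.}
\end{equation}
Indeed, the sum is smaller than $\ell^f-1$ in absolute value, so it is zero, and one then reduces modulo $\ell$ repeatedly.

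We normalize Hodge--Tate weights so that $\Ql(1)=H_2(\mathbb P^1,\Ql)$ has weight $1$. The representation $H_w(Z,\Ql)$ is crystalline at $v$ \cite{FM}, and therefore so are its subquotients. By Fontaine--Laffaille theory \cite[Th\'eor\`eme 5.3]{FL}, a crystalline representation of $\Gal_{k_v}$ with Hodge--Tate weights in $[0,h]$, where $h\leq\ell-2$, has a reduction whose digits lie in $[0,h]$. In particular the digits of $V$ lie in $[0,\dim Z]$.

Let $A_{v,i}(U)$ be the sum of the $i$-th digits of all the composition factors of $U|_{I_v}$. The average digit of $U$ is
\[h(U)=\frac1{\dim U}\sum_{v\mid\ell}\frac{f_v}{f\,[k:\Q]}\sum_{i<f}A_{v,i}(U).\]
The proof of the next lemma follows the determinant argument in Faltings' proof of the Shafarevich conjecture \cite{Fa}.

\begin{lemm}\label{average}
For $\ell$ large, every non-zero $\Gal_k$-submodule $U$ of $V_w\otimes\kk$ satisfies $h(U)=w/2$.
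\end{lemm}

\begin{proof}
The character $\delta=\det U$ is unramified at the finite places not above $\ell$. On $I_v$ it equals $\theta_f^{\sum_i A_{v,i}\ell^i}$, and the integers $A_{v,i}$ are bounded. Since $\delta$ is defined on the decomposition group, its restriction to $I_v$ is equal to its own $\ell^{f_v}$-th power. By \eqref{digits}, $A_{v,i}$ is therefore periodic in $i$ with period $f_v$. Hence
\[\delta|_{I_v}=\theta_{f_v}^{\sum_{i<f_v}A_{v,i}\ell^i},\qquad a:=\sum_{v\mid\ell}\sum_{i<f_v}A_{v,i}=[k:\Q]\,\dim U\cdot h(U).\]

View $\delta$ as an id\`ele class character, and restrict it to the id\`eles of $\Q$. We get a character $\delta_\Q$ of $\Gal_\Q$ unramified at all primes other than $\ell$, hence a power of the cyclotomic character $\chi$ modulo $\ell$. Under local reciprocity, $\theta_{f_v}$ and $\chi$ both correspond to $u\mapsto\bar u^{-1}$ on units. So $\delta_\Q=\chi^a$.

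Fix a prime $p$, independent of $\ell$, that is unramified in $k$ and above which $Z$ has good reduction. Evaluating at the arithmetic Frobenius of $p$ gives
\[p^a=\prod_{u\mid p}\delta(\mathrm{Frob}_u)\quad\text{in }\kk.\]
The right side is the reduction of an algebraic integer $\xi$, which is a product of $\dim U$ eigenvalues of $\mathrm{Frob}_u$ on $H_w(Z,\Ql)$ for each $u\mid p$. By Deligne's theorem \cite{DeW}, these eigenvalues do not depend on $\ell$, and $|\xi|=p^{w[k:\Q]\dim U/2}$. There are finitely many possible pairs $(a,\xi)$. If $\ell$ divides the norm of none of the non-zero numbers $p^a-\xi$, then $p^a=\xi$, and comparing absolute values gives $h(U)=w/2$.
\end{proof}

\section{Separation of weights modulo $\ell$}\label{Ssep}

This section is devoted to the following statement, which replaces the Tate hypothesis.

\begin{theo}\label{separation}
Let $X_1,\dots,X_r$ be $\alpha$-pure varieties of level $\beta$ over a finitely generated field $K\subset\C$. There is an integer $c\geq1$, with $c\alpha\in\Z$, such that the following holds for all large $\ell$. Let $Y$ and $Y'$ be finite products of the $X_i$, and let $n\neq m$. If the $\Gal_K$-module
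\[\Hom\big(H_n(Y,\Fl),H_m(Y',\Fl)\big)\]
has a trivial composition factor, then
\begin{enumerate}
\item $\beta\max(n,m)\geq\ell-1$, and
\item $\ell-1$ divides $c\alpha(m-n)$.
\end{enumerate}
\end{theo}

Part (2) reflects the presence of homotheties in the Galois image, proved for abelian varieties by Serre (see \cite{Wi}). Taken alone it would lose the unknown factor $c$. Part (1) has no such loss.

\subsection{Algebraic envelopes}
Keep the notation of Section \ref{Stame}. We use the following theorem of Hui (\cite[\S3]{Hu23}, extending \cite[\S2]{Hu15}), which builds on the work of Nori and Serre.

\begin{theo}[Hui]\label{hui}
Let $(\rho_\ell)$ be a $\Q$-rational semisimple compatible system of representations of $\Gal_k$, with semisimplified reductions $\bar\rho_\ell:\Gal_k\to\GL_d(\Fl)$. Assume that, for large $\ell$, the digits of $\bar\rho_\ell$ are bounded and the inertia groups away from $\ell$ act unipotently. Then there are a finite Galois extension $k'/k$ and, for each large $\ell$, a connected reductive $\Fl$-subgroup $G\subset\GL_d$ such that:
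\begin{enumerate}
\item $\bar\rho_\ell(\Gal_{k'})$ is a subgroup of $G(\Fl)$ of bounded index;
\item the maximal tori of $G$, diagonalized over $\kk$, are base changes of members of one finite list of subtori of $\mathbb G_{m,\Z}^d$.
\end{enumerate}
\end{theo}

We apply this to the semisimplification of $H_*(Z,\Ql)$ and replace $k$ by $k'$, so that $V$ is still semisimple. Let $\Gamma\subset G(\Fl)$ be the image of $\Gal_k$. Fix a maximal $\Fl$-torus $T$ contained in a Borel $\Fl$-subgroup of $G$, and put
\[A=T(\Fl)\cap\Gamma.\]
This is an abelian group of order prime to $\ell$. Let $c\geq1$ be an integer independent of $\ell$ such that $T(\Fl)^c\subset A$. Once $\ell$ exceeds the index of $\Gamma$, an element of $\ell$-power order acts trivially on $G(\Fl)/\Gamma$. So $\Gamma$ contains all the unipotent elements of $G(\Fl)$.

Choose a central extension $\widetilde G\to G$ by a torus, over $\Fl$, such that the derived group $\widetilde G^{\rm der}$ is simply connected \cite[\S1.7]{GM}. Take $f$ so divisible that, in addition, all maximal $\Fl$-tori of $\widetilde G$ split over $\F_{\ell^f}$. Fix a generator $\zeta$ of $\F_{\ell^f}^\times$, and let $F$ be the Frobenius endomorphism. For a cocharacter $\mu$ of a maximal $\Fl$-torus of $G$ or $\widetilde G$, define $\varphi\mu$ by $F(\mu(t))=(\varphi\mu)(t^\ell)$, and set
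\[\Nm(\mu)=\prod_{i<f}(\varphi^i\mu)(\zeta^{\ell^i}).\]
This is an $\Fl$-point of the torus. The cocharacters $\mu$ and $\varphi\mu$ have the same weights on $V$. By \eqref{digits}, for a character $\lambda$ of the torus,
\begin{equation}\label{norm}
\lambda(\Nm\mu)=1\ \text{ and }\ |\langle\lambda,\varphi^i\mu\rangle|\leq\ell-2\text{ for all }i\quad\Longrightarrow\quad\langle\lambda,\mu\rangle=0.
\end{equation}

\begin{lemm}\label{stable}
For $\ell$ large, every $\Gamma$-stable subspace of $V\otimes\kk$ is $G$-stable.
\end{lemm}

\begin{proof}
Suppose that two weights $\lambda,\lambda'$ of $T$ on $V$ agree on $A$. Then $c(\lambda-\lambda')$ is trivial on $T(\Fl)$. By Theorem \ref{hui}(2), the lattice $X_*(T)$ is generated by cocharacters with bounded weights on $V$. Applying \eqref{norm} to these gives $\lambda=\lambda'$. So every $\Gamma$-stable subspace is $T$-stable.

It is then stable under the closed $\Fl$-subgroup $G'$ generated by $T$ and the unipotent elements of $G(\Fl)$. Let $B_u$ be the unipotent radical of a Borel $\Fl$-subgroup containing $T$. The group $G'\cap B_u$ is normalized by $T$, so it is connected \cite[14.4]{Bo}. It contains $B_u(\Fl)$, so it equals $B_u$, by counting points. The same holds for the opposite Borel subgroup, and thus $G'=G$.
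\end{proof}

\subsection{Cocharacters from inertia}
For each $v\mid\ell$ choose $\tau\in I_v$ with $\theta_f(\tau)=\zeta$. Raising $\tau$ to a suitable power of $\ell^f$, we may assume that its image $\sigma_v\in\Gamma$ has order prime to $\ell$. The eigenvalues of $\sigma_v$ are of the form $\zeta^{\sum a_i\ell^i}$, where the $a_i$ are digits of $V$. For $i\in\Z/f$, let $\mu_{v,i}$ be the cocharacter of $\GL(V\otimes\kk)$ acting on the corresponding eigenspace by $t^{a_i}$. This is Serre's construction of tame inertia tori (see \cite[\S2.4]{Hu15}).

The semisimple element $\sigma_v$ lies in a maximal $\Fl$-torus $T_v$ of $G$. By Theorem \ref{hui}(2), $T_v$ is cut out in a diagonal torus by monomial equations with bounded exponents. The element $\sigma_v$ satisfies these equations, so by \eqref{digits} each $\mu_{v,i}$ satisfies them when $\ell$ is large. Thus $\mu_{v,i}\in X_*(T_v)$, and $\sigma_v=\prod_i\mu_{v,i}(\zeta^{\ell^i})$. From $F(\sigma_v)=\sigma_v$ and \eqref{digits} we get $\varphi\mu_{v,i}=\mu_{v,i+1}$. Consequently
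\begin{equation}\label{inertia}
\Nm(\mu_{v,i})=\sigma_v^{\ell^{f-i}}\in\Gamma\qquad(0\leq i<f).
\end{equation}

Let $\Sigma\subset X_*(T)$ be the set of cocharacters that are $G(\kk)$-conjugate to some $\mu_{v,i}$. It is stable under $\varphi$ and under the Weyl group. The point of the next proposition is that the inertia groups at all places above $\ell$ are visible in the single abelian group $A$.

\begin{prop}\label{torus}
For $\ell$ large, the following hold.
\begin{enumerate}
\item The weights of any $\mu\in\Sigma$ on a $\Gamma$-stable subspace $U\subset V\otimes\kk$ are digits of $U$.
\item For every $\mu\in\Sigma$, the element $\Nm(\mu)$ lies in $A$.
\item The cocharacter $\omega$ acting on $V_w$ by $t^w$ belongs to $X_*(T)$, and it is a rational linear combination of elements of $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is clear for $\mu_{v,i}$, and $U$ is $G$-stable by Lemma \ref{stable}.

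(2) Let $\mu$ be conjugate to $\mu_{v,i}$. As the kernel of $\widetilde G\to G$ is a torus, these two cocharacters lift to conjugate cocharacters $\tilde\mu$ and $\tilde\mu'$ of the preimages of $T$ and $T_v$. The lifts have the same image in the torus $\widetilde G/\widetilde G^{\rm der}$, and hence so do their norms. Therefore
\[\Nm(\tilde\mu)\Nm(\tilde\mu')^{-1}\in\widetilde G^{\rm der}(\Fl).\]
This group is generated by unipotent elements \cite[Theorem 12.4]{St}, so its image in $G(\Fl)$ lies in $\Gamma$. We conclude by \eqref{inertia}.

(3) Let $\bar\mu_{v,i}\in X_*(T)\otimes\Q$ be the average of the Weyl orbit formed by the conjugates of $\mu_{v,i}$ in $X_*(T)$, and put
\[\nu=\sum_{v\mid\ell}\frac{f_v}{f\,[k:\Q]}\sum_{i<f}\bar\mu_{v,i}.\]
Let $U$ be a simple $\Gamma$-summand of $V_w\otimes\kk$. It is a simple $G$-module by Lemma \ref{stable}. Since $\nu$ is Weyl invariant, it is orthogonal to the roots, so it takes a single value on the weights of $U$. As $\det U$ is a character of $G$, this value is
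\[\langle\det U,\nu\rangle/\dim U=h(U),\]
which equals $w/2$ by Lemma \ref{average}. The weights of $V$ generate $X^*(T)$. Hence $2\nu$ lies in $X_*(T)$ and equals $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{separation}}
We take $\ell$ so large that the groups $H_*(X_i,\Zl)$ are torsion-free. It suffices to prove the theorem for a subgroup of the Galois image.

We first reduce to a number field. Spread the $X_i$ out over a smooth integral $\Q$-scheme $S$ with function field $K$. After shrinking $S$, the families are topologically locally trivial and the mixed Hodge numbers of their fibres are constant. The higher direct images of $\Zl$ are then lisse and commute with base change, for all $\ell$. So $\Gal_K$ acts through $\pi_1(S)$, and its image contains the Galois image for the fibres at a closed point. We may thus assume that $K=k$ is a number field. Enlarging $k$, we may also assume that $\Gal_k$ acts trivially on each $H_0(X_i)$.

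Consider the weight spectral sequence of a smooth simplicial resolution of $X_i$ with a strict normal crossings compactification \cite[\S8.1]{De74}, in its $\ell$-adic form \cite{De75}. After enlarging $k$, it exhibits $Gr^W_wH^n(X_i,\Ql)$ as a subquotient of a finite sum of groups $H^{w-2j}(Z',\Ql)(-j)$, with $Z'$ smooth and projective and $j\geq0$. Each of these is a summand of $H^w(Z'\times\mathbb P^j,\Ql)$. By purity, there is therefore one smooth projective variety $Z$, independent of $\ell$, such that every non-zero $H_n(X_i,\Ql)$ is a subquotient of $H_{\alpha n}(Z,\Ql)$. We apply the preceding constructions to $Z$, and we take $c$ divisible by the denominator of $\alpha$.

By the Brauer--Nesbitt theorem, each composition factor $U$ of $H_n(X_i,\kk)$ is a summand of $V_{\alpha n}\otimes\kk$. By the de Rham comparison theorem for arbitrary varieties \cite{Bei}, the Hodge--Tate weights of $H_n(X_i,\Ql)$ lie in $[0,\beta n]$. So the digits of $U$ lie in this interval. By Proposition \ref{torus}, every weight $\lambda$ of $T$ on $U$ satisfies
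\begin{equation}\label{bounds}
0\leq\langle\lambda,\mu\rangle\leq\beta n\quad(\mu\in\Sigma),\qquad\langle\lambda,\omega\rangle=\alpha n.
\end{equation}
These conditions are additive under tensor products. By the K\"unneth formula, $H_n(Y,\kk)$ has a Galois-stable filtration whose quotients are $G$-modules, all of whose weights satisfy \eqref{bounds}. The same holds for $H_m(Y',\kk)$, with $m$ in place of $n$.

Suppose that the module in the statement has a trivial composition factor. Since $A$ has order prime to $\ell$, the associated graded module has a non-zero $A$-invariant vector. So there are weights $\lambda$ and $\lambda'$, satisfying \eqref{bounds} for $n$ and $m$ respectively, such that $\eta=\lambda'-\lambda$ is trivial on $A$. We have $\langle\eta,\omega\rangle=\alpha(m-n)\neq0$.

If $\beta\max(n,m)<\ell-1$, then $|\langle\eta,\mu\rangle|\leq\ell-2$ for all $\mu\in\Sigma$. By Proposition \ref{torus}(2) and \eqref{norm}, $\eta$ is orthogonal to $\Sigma$. By Proposition \ref{torus}(3) it is then orthogonal to $\omega$, a contradiction. This proves (1). For $t\in\Fl^\times$ we have $\omega(t)^c\in A$, so $t^{c\alpha(m-n)}=1$. This proves (2).\qed

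\section{Formality of the singular chains functor}\label{Smain}

We can now prove the main theorem.

\begin{theo}\label{main}
Let $X_1,\dots,X_r$ be $\alpha$-pure varieties of level $\beta$ over a finitely generated field $K\subset\C$. Let $\Cc$ be the full subcategory of $K$-varieties on their finite products. For all but finitely many primes $\ell$, the lax symmetric monoidal $\infty$-functor
\[S_*(-,\Zl):\Cc\longrightarrow\mathbf D(\Zl)\]
is $N$-formal for every $N$ with $\beta N<\ell-1$. In particular it is $(\ell-2)$-formal. The same holds with coefficients in $\Fl$.
\end{theo}

\begin{proof}
Each element of $\Gal_K$ acts on $Y\mapsto R\Gamma_{\text{\'et}}(Y_{\overline K},\Zl)$ as an automorphism of a functor to $E_\infty$-algebras. By Artin's comparison theorem, this is the functor of singular cochains. By the K\"unneth formula, it is a strong symmetric monoidal $\infty$-functor to perfect complexes. Dualizing, we see that each element of $\Gal_K$ lifts to a symmetric monoidal automorphism of $S_*(-,\Zl)$ (compare \cite[\S3]{CH22}).

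Take $\ell$ so large that Theorem \ref{separation} applies and all $H_*(X_i,\Zl)$ are free. Let $P$ be the colored operad underlying $\Cc$, and consider the $P$-algebra $B=\tau_{\leq N}S_*(-,\Zl)$. By the K\"unneth formula, the modules in Proposition \ref{criterion} are of the form
\[\Hom\big(H_n(Y,\Zl),H_m(Y',\Zl)\big),\qquad n<m\leq N.\]
Let $\Pi\subset\Gal_K$ be the subgroup that acts trivially on all $H_0(X_i)$. It is the Galois group of a finite extension of $K$, to which we apply Theorem \ref{separation}. As representations of $\Pi$, these modules are direct sums of members of a finite list, since a product has at most $N$ factors contributing in positive degree. By Theorem \ref{separation}(1), their reductions have no trivial composition factor. Lemma \ref{ann} provides one element $e$ that annihilates all of them, and Proposition \ref{criterion} shows that $B$ is formal. The statement over $\Fl$ follows by tensoring and truncating again.
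\end{proof}

\begin{example}
The theorem applies to any smooth projective variety $X$, together with all the $K$-morphisms between its powers. These include the diagonals, the permutations, and the automorphisms and rational points of $X$. It follows that any algebra in $\Cc$ over a colored operad has $(\ell-2)$-formal chains over $\Zl$, for all $\ell$ outside a finite set that depends only on $X$ and $K$.
\end{example}

\subsection{The range of the theorem}
If some $X_i$ has non-zero first Betti number, then the best level is $\beta=1$, and the bound $\ell-2$ is within one of the truth. The obstruction is the Steenrod operation $P^0$ on $H^1$. That Steenrod operations obstruct $E_\infty$-formality is well known (see \cite{CH22,CH26}).

\begin{prop}\label{notell}
Let $X$ be a variety with $H^1(X,\Q)\neq0$, and let $\ell$ be any prime. On the category of powers of $X$, the $\infty$-functor $S_*(-,\Fl)$ is not $\ell$-formal, even after forgetting its monoidal structure.
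\end{prop}

\begin{proof}
Choose maps $S^1\to X(\C)\to S^1$ whose composite is homotopic to the identity. Let $C=\Z/\ell$ act trivially on $X$ and cyclically on $X^\ell$. The loop and the diagonal define an equivariant map
\[u:\Fl[1]\longrightarrow\tau_{\leq\ell}S_*(X,\Fl)\longrightarrow\tau_{\leq\ell}S_*(X^\ell,\Fl).\]
If the functor were $\ell$-formal, $u$ would factor through $H_1(X^\ell,\Fl)[1]$. This is a free $\Fl[C]$-module, so $u$ would induce zero in Tate cohomology.

On the other hand, $S_*((S^1)^\ell,\Fl)$ is already $\ell$-truncated, so we may compose $u$ with the map induced by $X(\C)^\ell\to(S^1)^\ell$. The result is the inclusion of the summand $\Fl[1]$ of $S_*(S^1,\Fl)$, followed by the diagonal of $S^1$. The diagonal induces an isomorphism in Tate cohomology, since $C$ acts freely on its complement. So $u$ does not induce zero.
\end{proof}

\begin{rem}
The excluded primes must depend on $K$, and the theorem fails for $K=\C$. Indeed, if $K$ contains the $\ell$-th roots of unity, then $\Z/\ell$ acts freely on $\mathbb G_m$. The complex $S_*(\mathbb G_m,\Fl)$ is then not equivariantly formal, since its homotopy orbits have bounded homology.
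\end{rem}

\section{Cochains of varieties and formality}\label{Sco}

For cochain algebras, the two parts of Theorem \ref{separation} together give an exact bound.

\begin{theo}\label{cochains}
Let $X$ be an $\alpha$-pure complex variety. There is an integer $D\geq1$ such that, for every $n\geq2$, the dg-algebra $C^*(X,\Z[1/(D\,(n-1)!)])$ is $A_n$-formal. In particular, $C^*(X,\Z_{(\ell)})$ and $C^*(X,\Fl)$ are $A_\ell$-formal for all primes $\ell\nmid D$.
\end{theo}

\begin{proof}
Choose a model of $X$ over a finitely generated field $K$, and apply Theorem \ref{separation} with $\beta=1$. Let $D$ be the product of the primes excluded there, the primes at which $H^*(X,\Z)$ has torsion, and the primes $\ell\leq2c\alpha\dim X+1$.

Let $\ell\nmid D$ and $3\leq n\leq\ell$, and put $s=n-2$. The module of Hochschild cochains of $H^*(X,\Zl)$ of arity $n$ and degree $2-n$ is
\[W=\bigoplus_{d\leq2\dim X}\Hom\big(H_d(X,\Zl),H_{d+s}(X^n,\Zl)\big).\]
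We claim that $W/\ell W$ has no trivial composition factor. Otherwise Theorem \ref{separation}(1) gives $d+s\geq\ell-1$ for some $d$, so that $0<\ell-1-s\leq2\dim X$. By Theorem \ref{separation}(2), $\ell-1$ divides $c\alpha(\ell-1-s)$. This is a positive integer smaller than $\ell-1$, which is absurd. By Lemma \ref{ann}, no subquotient of $W$ has a non-zero $\Gal_K$-invariant element.

Put $R_n=\Z[1/(D\,(n-1)!)]$. Homotopy transfer gives a minimal model over $R_2$. Assume by induction that we have a minimal model over $R_{n-1}$ with $m_j=0$ for $3\leq j<n$, and extend its scalars to $R_n$. The class $[m_n]$ lies in a finitely generated $R_n$-module, whose formation commutes with flat base change. It is therefore enough to show that it vanishes over $\Zl$ for every prime $\ell\geq n$ that does not divide $D$.

Each element of $\Gal_K$ lifts to an automorphism of $C^*(X,\Zl)$ in the homotopy category of dg-algebras, hence to an $A_\infty$-automorphism of the minimal model. Since $n-2$ is a unit in $\Zl$, Lemma \ref{kaledin} shows that $[m_n]$ is Galois invariant. It lies in a subquotient of $W$, so it is zero. We can thus remove $m_n$ over $R_n$.
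\end{proof}

The $n$-th step only changes the quasi-isomorphism in arities at least $n-1$. In the limit we obtain an $A_\infty$-quasi-isomorphism from the algebra $H^*(X,\Q)$ to $C^*(X,\Q)$ whose component of arity $j$ is defined over $\Z[1/(D\,j!)]$.

\begin{coro}
Let $X$ be an $\alpha$-pure complex variety, for instance a smooth projective one. For almost all $\ell$, every defined Massey product of length $3\leq j\leq\ell$ in $H^*(X,\Fl)$ contains zero.
\end{coro}

\begin{proof}
Let $(\Phi_i)$ be the quasi-isomorphism from a model with $m_3=\dots=m_\ell=0$. If $\langle x_1,\dots,x_j\rangle$ is defined, consecutive products $x_px_{p+1}$ vanish. Up to signs, the cochains $\Phi_{q-p+1}(x_p,\dots,x_q)$ then form a defining system whose cocycle is the coboundary of $\Phi_j(x_1,\dots,x_j)$.
\end{proof}

\subsection{An obstruction in arity $\ell+1$}
In characteristic zero, formality identifies the formal neighbourhood of the trivial character of $\pi_1$ with that of the origin in $H^1$, by the exponential. In characteristic $\ell$ the exponential does not exist in degree $\ell$. The next lemma gives a situation in which formality would force it to exist.

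Let $X$ be a path-connected space with fundamental group $\pi$, and let $a\in H^1(X,\Fl)$. Denote by $L(a)\subset H_1(X,\Z)$ the subgroup generated by the classes of those $\gamma\in\pi$ with the following property. There are $g,g'\in\pi$, both commuting with $\gamma$, and a class $b\in H^1(X,\Fl)$ such that
\[ab=0\quad\text{and}\quad a(g)b(g')\neq a(g')b(g).\]

\begin{lemm}\label{web}
Let $a_1,a_2,a_3\in H^1(X,\Fl)$ be reductions of integral classes, and let $\gamma_i\in L(a_i)$. Assume that
\[a_1+a_2+a_3=0,\qquad\gamma_1+\gamma_2+\gamma_3=0,\qquad a_1(\gamma_2)\neq0.\]
Then $C^*(X,\Fl)$ is not $A_{\ell+1}$-formal.
\end{lemm}

\begin{proof}
Suppose that it is. Let $\n$ be a finite-dimensional non-unital $\Fl$-algebra with $\n^{\ell+2}=0$, and let $x\in H^1\otimes\n$ satisfy $x^2=0$. Then $x$ is a Maurer--Cartan element of the minimal model. The quasi-isomorphism sends it to some $\tau\in C^1(X,\Fl)\otimes\n$ with $d\tau+\tau\cup\tau=0$. On a singular $2$-simplex this equation reads $1+\tau_{02}=(1+\tau_{01})(1+\tau_{12})$. We thus obtain a homomorphism
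\[\rho_x:\pi\longrightarrow1+\n,\qquad\rho_x(g)\equiv1+x(g)\bmod\n^2,\]
which is natural in $(\n,x)$.

Integral classes of degree $1$ have square zero. So we may take $x=sa_1+ta_2$, with coefficients in the maximal ideal of $\Fl[s,t]/(s,t)^{\ell+1}$. We get truncated series
\[E_\gamma(s,t)=1+s\,a_1(\gamma)+t\,a_2(\gamma)+\cdots,\]
which depend multiplicatively on $\gamma\in H_1(X,\Z)$. We also write them as $E_\gamma(x)$.

Let $a$ be one of the $a_i$. We claim that $E_\gamma(x+ua)=E_\gamma(x)$ for all $\gamma\in L(a)$, in the ring $R=\Fl[s,t,u]/(s,t,u)^{\ell+1}$. It suffices to treat a generator $\gamma$, with $g$, $g'$ and $b$ as above. Let $\m$ be the maximal ideal of $R$, and put
\[\n=\begin{pmatrix}\m&R\\0&\m\end{pmatrix},\qquad\xi=\begin{pmatrix}x+ua&b\\0&x\end{pmatrix}.\]
Then $\n^{\ell+2}=0$. Moreover $\xi^2=0$, because its corner entry is $(x+ua)b+bx=u\,ab$. By naturality, the diagonal entries of $\rho_\xi$ are $E(x+ua)$ and $E(x)$. Dividing by the second one, we get a homomorphism
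\[g\longmapsto\begin{pmatrix}\chi(g)&z(g)\\0&1\end{pmatrix},\qquad\chi(g)=\frac{E_g(x+ua)}{E_g(x)},\]
where $\chi(g)\equiv1+u\,a(g)\bmod\m^2$ and $z(g)\equiv b(g)\bmod\m$. As $\gamma$ commutes with $g$ and $g'$,
\begin{equation}\label{commute}
\begin{aligned}
(\chi(\gamma)-1)\,z(g)&=(\chi(g)-1)\,z(\gamma),\\
(\chi(\gamma)-1)\,z(g')&=(\chi(g')-1)\,z(\gamma).
\end{aligned}
\end{equation}
It follows that $z(\gamma)$ annihilates $(\chi(g)-1)z(g')-(\chi(g')-1)z(g)$. The linear term of this element of $\m$ is $u\,(a(g)b(g')-a(g')b(g))\neq0$, so $z(\gamma)\in\m^\ell$. The right sides of \eqref{commute} therefore vanish. One of $z(g)$ and $z(g')$ is a unit, so $\chi(\gamma)=1$. This proves the claim.

By the claim, there are truncated series $e_i$ in one variable, with constant term $1$, such that $E_{\gamma_1}=e_1(t)$, $E_{\gamma_2}=e_2(s)$ and $E_{\gamma_3}=e_3(s-t)$. The product of these three series is $1$. Setting $t=0$, and then $s=t$, gives $e_3=e_1=e_2^{-1}$. Hence $e_2(s+t)=e_2(s)e_2(t)$ modulo degree $\ell+1$, and so $e_2(s)^\ell=e_2(\ell s)=1$. But $e_2(s)^\ell=1+a_1(\gamma_2)^\ell s^\ell\neq1$.
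\end{proof}

\subsection{Varieties that are formal modulo no prime}
Let $p:C\to E$ be a double cover of a complex elliptic curve, branched at two points, so that $C$ has genus $2$. Let $S$ be a general fibre of the map
\[C^3\longrightarrow E,\qquad(c_1,c_2,c_3)\longmapsto p(c_1)+p(c_2)+p(c_3).\]
By \cite[\S4]{DPS}, $S$ is a connected smooth projective surface, and the inclusion identifies $\pi_1(S)$ with the kernel of $\pi_1(C)^3\to\pi_1(E)$.

\begin{theo}\label{counter}
Let $X$ be the surface $S$, or the space $\Conf_n(\C)$ with $n\geq4$. For every prime $\ell$, the dg-algebra $C^*(X,\Fl)$ is not $A_{\ell+1}$-formal. In particular, it is not formal.
\end{theo}

Since $S$ is $1$-pure and $\Conf_n(\C)$ is $2$-pure, Theorem \ref{cochains} shows that for almost all $\ell$ the first obstruction lies exactly in arity $\ell+1$.

\begin{proof}
We check the hypotheses of Lemma \ref{web}, starting with $S$. The map $p_*:\pi_1(C)\to\pi_1(E)$ is onto, because $p$ is a ramified double cover. Let $a$ be the composite of $p_*$ with a surjection $\pi_1(E)\to\Z$, and choose $x\in\pi_1(C)$ with $a(x)=1$. The classes $b\in H^1(C,\Fl)$ with $ab=0$ form a space of dimension at least $3$, while $H^1(E,\Fl)$ has dimension $2$. So we can choose such a class $b$ and an element $y\in\ker p_*$ with $b(y)\neq0$.

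Let $a_i$ and $b_i$ be the pullbacks of $a$ and $b$ to $S$ along the $i$-th projection. Then $a_1+a_2+a_3=0$ and $a_ib_i=0$. The elements
\[\gamma_1=(1,x,x^{-1}),\qquad\gamma_2=(x^{-1},1,x),\qquad\gamma_3=(x,x^{-1},1)\]
of $\pi_1(S)$ have product $1$, and $a_1(\gamma_2)=-1$. The element $\gamma_1$ commutes with $g=(y,1,1)$ and with $g'=\gamma_3$, and
\[a_1(g)b_1(g')-a_1(g')b_1(g)=-b(y)\neq0.\]
So $\gamma_1\in L(a_1)$. By cyclic symmetry, $\gamma_i\in L(a_i)$ for all $i$.

Next let $X=\Conf_4(\C)$. Let $A_{ij}$ be the standard basis of $H_1(X,\Z)$ and $\omega_{ij}$ the dual basis. In the pure braid group, the Dehn twist about a curve enclosing a subset $J$ of the four points has class $\sum_{\{i,j\}\subset J}A_{ij}$. Twists about disjoint curves commute.

For a triple $I=\{i,j,k\}$, let $\Omega_I$ be the plane of classes $\lambda_1\omega_{ij}+\lambda_2\omega_{ik}+\lambda_3\omega_{jk}$ with $\lambda_1+\lambda_2+\lambda_3=0$. By Arnold's relation, all products of elements of $\Omega_I$ vanish. Evaluation at $A_{ij}$ and $A_{jk}$ is an isomorphism $\Omega_I\to\Fl^2$. Let $a\in\Omega_I$ be non-zero, complete it to a basis $(a,b)$, and let $m$ be the fourth point. A twist about $\{i,m\}$ commutes with suitable twists about $\{j,k\}$ and $\{i,j,m\}$, so $A_{im}\in L(a)$. A twist about $I$ commutes with suitable twists about $\{i,j\}$ and $\{j,k\}$, so $A_{ij}+A_{ik}+A_{jk}\in L(a)$. The lemma therefore applies to
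\[\begin{array}{ll}
a_1=\omega_{12}-\omega_{13}\in\Omega_{123},\qquad&\gamma_1=A_{14}+A_{34},\\[2pt]
a_2=\omega_{14}-\omega_{12}\in\Omega_{124},&\gamma_2=A_{13},\\[2pt]
a_3=\omega_{13}-\omega_{14}\in\Omega_{134},&\gamma_3=-A_{13}-A_{14}-A_{34}.
\end{array}\]
Finally, for $n>4$ the space $\Conf_4(\C)$ is a homotopy retract of $\Conf_n(\C)$. We pull the cohomology classes back along the retraction and push the group elements forward along the section.
\end{proof}

\end{document}
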